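\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title{Projective manifolds with global Bochner coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact complex submanifold of a projective space is a homogeneous K\"ahler manifold if and only if its Bochner coordinates, centered at the points of some open set, are injective off the polar hyperplane. As a consequence, a compact K\"ahler--Einstein submanifold is homogeneous as soon as these coordinates are birational.
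\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A real analytic K\"ahler metric has a distinguished potential and distinguished holomorphic coordinates near each point. They go back to Bochner \cite{Bo} and Calabi \cite{Ca}. For metrics induced from a projective space, both are defined on the complement of a hyperplane section.

\begin{defn}
A K\"ahler manifold $(X,\omega)$ is \emph{projectively induced} if $\omega$ is the pull-back of the Fubini--Study form by a holomorphic immersion $\iota\colon X\to\PP^N$, with $N<\infty$. It is \emph{homogeneous} if its holomorphic isometries act transitively.
\end{defn}

Throughout, $X$ is compact and connected, of dimension $n\geq1$.

\begin{defn}
Let $o\in X$. Choose unitary coordinates $Z_0,\dots,Z_N$ such that $\iota(o)=[1:0:\cdots:0]$ and the projective tangent space at $o$ is $\{Z_{n+1}=\cdots=Z_N=0\}$. On $U_o=X\setminus\{Z_0=0\}$ we define the \emph{diastasis} and the \emph{Bochner map} by
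\[
D_o=\log\Big(1+\sum_{j=1}^N|Z_j/Z_0|^2\Big),\qquad
\beta_o=(Z_1/Z_0,\dots,Z_n/Z_0)\colon U_o\to\C^n .
\]
\end{defn}

Thus $\beta_o$ is the orthogonal projection of $X$ to its tangent space at $o$. Near $o$, its components are the Bochner coordinates of $\omega$.

The homogeneous projectively induced manifolds are the flag manifolds in their equivariant embeddings \cite{Ta}. On a flag manifold every $\beta_o$ is an isomorphism from a big cell to $\C^n$; see \cite{LMZ} for the Bochner coordinates of classical flag manifolds. Arezzo and Loi \cite{AL} used global Bochner coordinates at one point to study K\"ahler--Einstein submanifolds. In this article we determine all the projectively induced manifolds whose Bochner coordinates are global at a general point.

The question is closely related to the following problem; see \cite[Conjecture 4.2]{LZ}.

\begin{conj}\label{conj}
A compact projectively induced K\"ahler--Einstein manifold is homogeneous.
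\end{conj}

This was proved for hypersurfaces by Smyth \cite{Sm} and Chern \cite{Ch}, in codimension two by Tsukada \cite{Ts}, and for complete intersections by Hano \cite{Ha}. Hulin \cite{Hu} proved that the Einstein constant is positive. The cases $n=2$ and $n=3$ were settled recently in \cite{CL} and \cite{Three}.

Our main result is the following. Its first part has no assumption on the curvature.

\begin{thm}\label{mainthm}
Let $(X,\omega)$ be a compact projectively induced K\"ahler manifold. The following conditions are equivalent.
\begin{enumerate}
\item $(X,\omega)$ is homogeneous.
\item For every $o\in X$, the map $\beta_o\colon U_o\to\C^n$ is an isomorphism.
\item For every $o$ in some nonempty open subset of $X$, the map $\beta_o$ is injective.
\end{enumerate}
If $\omega$ is Einstein, they are also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{3}
\item For every $o$ in some nonempty open subset of $X$, the map $\beta_o$ is birational.
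\item For every $o\in X$, the only critical point of $D_o$ on $U_o$ is $o$.
\item $|\nabla D_o(x)|\to\infty$ as $D_o(x)\to\infty$, uniformly in $(x,o)$.
\end{enumerate}
\end{thm}

In particular, Conjecture \ref{conj} holds in every dimension for metrics with birational Bochner coordinates. We do not prove that the Einstein condition forces birationality, so the conjecture itself remains open. Example \ref{example} shows that one point does not suffice in (3), and that (4) does not imply (1) without the Einstein condition.

At one step we use the following theorem from a recent preprint of Jiang and Li. In dimension at most five it was known before; see \cite{Ka} and the references there.

\begin{thm}[{\cite[Corollary 37.2]{JL}}]\label{CP}
A smooth complex Fano variety with nef tangent bundle is a rational homogeneous space.
\end{thm}

The next statement, which is our main intermediate result, does not depend on it.

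\begin{thm}\label{nefthm}
Let $(X,\omega)$ be a compact projectively induced K\"ahler manifold which satisfies condition $(6)$. Then $T_X$ is nef.
\end{thm}

The difficulty in Theorem \ref{mainthm} is that the hypothesis provides no vector field on $X$. We work on the affine variety $M\subset X\times\bar X$ of non-orthogonal pairs, and show that both projections of $M$ are affine bundles. The Radon transform attached to $M$ then produces many global twisted differential operators on $X$. Reduction modulo a prime shows that they force $T_X$ to be nef. Once $X$ is known to be a flag manifold, a gradient estimate and Liouville's theorem show that the metric is invariant.

The paper is organized as follows. In \S2 we relate the Bochner maps to the canonical extension of $X$ and prove the gradient estimate. In \S3 we study twisted differential operators and prove Theorem \ref{nefthm}. In \S4 we complete the proof of Theorem \ref{mainthm}.

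\section{Bochner maps and the canonical extension}

Let $L=\iota^*\OO(1)$. It is ample and generated by the coordinate sections $Z_j$. Let $Y=\bar X$ be the conjugate variety. The Hermitian form of $\C^{N+1}$ defines a section
\[
K\in H^0(X\times Y,L\boxtimes\bar L),\qquad K(x,\bar o)=\sum_j Z_j(x)\overline{Z_j(o)} .
\]
Put
\[
M=\{K\neq0\}\subset X\times Y,\qquad \Gamma=\{(x,\bar x)\mid x\in X\}\subset M .
\]
The variety $M$ is affine. The submanifold $\Gamma$ is totally real of maximal dimension, so a meromorphic tensor on $X\times Y$ which vanishes along $\Gamma$ is zero. In local coordinates and frames we write
\[
w=\partial_x\log K,\qquad z=\partial_y\log K,\qquad g=\Big(\frac{\partial^2\log K}{\partial x_i\partial y_j}\Big).
\]
The restriction of $g$ to $\Gamma$ is the matrix of $\omega$, up to a constant factor.

\begin{defn}
The \emph{canonical extension} $Z\to X$ is the bundle whose fibre over $x$ consists of the $1$-jets at $x$ of nonvanishing local sections of $L$, modulo scalars. In a local frame, the class of a section $f$ is given by $d\log f(x)$. Hence $Z$ is an affine bundle modelled on $\Omega^1_X$ (cf.\ \cite{GW}). We denote by $Z'\to Y$ the corresponding bundle for $\bar L$.
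\end{defn}

The sections $K(\cdot,y)$ and $K(x,\cdot)$ define morphisms
\[
\psi\colon M\to Z,\quad (x,y)\mapsto(x,w),\qquad\qquad \psi'\colon M\to Z',\quad(x,y)\mapsto(y,z).
\]
We record their basic properties.
\begin{enumerate}
\item[(a)] The antiholomorphic involution $\sigma(x,\bar o)=(o,\bar x)$ of $M$ interchanges $\psi$ and $\psi'$.
\item[(b)] Over $\bar o\in Y$, the map $\psi'$ is $\beta_o$ up to an affine isomorphism. Indeed, near $o$ we have $\iota(u)=[1:u_1:\cdots:u_n:O(|u|^2)]$. Hence $z_j=Z_j/Z_0$ at $y=\bar o$.
\item[(c)] The Jacobian determinant of both maps is $\det g$. Its zero divisor $R\subset M$ does not meet $\Gamma$. In particular both maps are dominant.
\item[(d)] We have
\[
D_o(x)=-\log\frac{|K(x,\bar o)|^2}{K(x,\bar x)K(o,\bar o)},\qquad
\partial D_o(x)=\psi(x,\bar x)-\psi(x,\bar o)\in\Omega^1_{X,x}.
\]
\end{enumerate}
By (d), condition (6) says exactly that $\psi$ is proper. Equivalently, $w$ is unbounded along every sequence in $M$ which converges to a point of $\{K=0\}$.

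\begin{lem}\label{ramif}
Every irreducible component of $R$ dominates both $X$ and $Y$. If $\omega$ is Einstein, then $R=\emptyset$.
\end{lem}

\begin{proof}
A prime divisor of $X\times Y$ which does not dominate both factors has the form $X\times R'$ or $R'\times Y$. Such a divisor meets $\Gamma$, so the first assertion follows from (c).

If $\omega$ is Einstein, then $\partial_x\partial_y\log\det g=-\lambda\,\partial_x\partial_y\log K$ along $\Gamma$ for a constant $\lambda$. This identity then holds on $X\times Y$, and its right side is holomorphic on $M$. Let $r$ be a local equation of a component of $R$ at a general point, and let $e>0$ be the multiplicity of this component. The left side equals $-e\,r^{-2}\,\partial_xr\otimes\partial_yr$ up to terms with at most a simple pole. Hence $\partial_xr$ or $\partial_yr$ vanishes identically along the component. It then fails to dominate one of the factors, a contradiction.
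\end{proof}

The second assertion is a form of the known identity for the Einstein volume form in Bochner coordinates; see \cite{Hu,AL}.

\begin{lem}\label{open}
If $R=\emptyset$ and $\psi$ is birational, then $\psi$ is an isomorphism.
\end{lem}

\begin{proof}
By Zariski's main theorem $\psi$ is an open immersion. By (d), the function $(x,\bar o)\mapsto D_o(x)$ then has no critical point on $M\setminus\Gamma$. It is proper and nonnegative on $M$, and it has a Morse--Bott minimum along $\Gamma$. So $\Gamma$ is a deformation retract of $M$.

Now $\psi(\Gamma)$ is a continuous section of the affine bundle $Z\to X$. Therefore $\psi$ is a homotopy equivalence, and $H^*(Z,\psi(M))=0$. By duality, the closed subvariety $Z\setminus\psi(M)$ has no Borel--Moore homology. A nonempty variety has a nonzero fundamental class, so this subvariety is empty.
\end{proof}

\begin{prop}\label{iso}
The map $\psi$ is an isomorphism if condition $(3)$ holds. The same is true if $\omega$ is Einstein and one of the conditions $(4)$, $(5)$, $(6)$ holds.
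\end{prop}

\begin{proof}
Assume (3). By (b), $\psi'$ is injective over a nonempty open subset $O\subset Y$. An injective holomorphic map between manifolds of the same dimension has nowhere vanishing Jacobian. So $R$ does not meet $X\times O$, and Lemma \ref{ramif} gives $R=\emptyset$. The fibres of $\psi'$ over a nonempty open subset of $Z'$ are single points, so $\psi'$ is birational. We conclude by (a) and Lemma \ref{open}.

Now let $\omega$ be Einstein, so that $\psi$, $\psi'$ and all the $\beta_o$ are \'etale. An \'etale birational morphism is injective, so (4) implies (3).

Under (5), property (d) shows that the fibre of $\psi$ over each point of $\psi(\Gamma)$ is a single point. Since $\psi(\Gamma)$ is Zariski dense, $\psi$ is birational and Lemma \ref{open} applies.

Under (6), $\psi$ is a finite \'etale covering. By \cite{Hu} the manifold $X$ is Fano, hence simply connected. So is $Z$, and $\psi$ is an isomorphism.
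\end{proof}

Next we compare the two gradients $w$ and $z$. Estimates of this kind are familiar from the study of Thom's condition \cite{BMM}. We give a direct proof.

\begin{prop}\label{gradient}
Assume that $\psi$ is proper. Every point of $X\times Y$ has a neighborhood on which, away from $\{K=0\}$,
\[
|z|\leq C(1+|w|)\qquad\text{and}\qquad|w|\leq C(1+|z|).
\]
\end{prop}

\begin{proof}
By (a) it suffices to prove the first inequality. Suppose that $|z|/(1+|w|)\to\infty$ along a sequence converging to a point $m_0$. We pass to a subsequence and make a linear change of the coordinates $y$, so that $z/z_n\to(0,\dots,0,1)$.

Let $B$ be a coordinate polydisc about $m_0$. Put $u=(x,y_1,\dots,y_{n-1})\in\C^d$, where $d=2n-1$, and
\[
\tau=\frac{K}{\partial K/\partial y_n},\qquad \xi_i=\frac{\partial K/\partial u_i}{\partial K/\partial y_n}\quad(1\leq i\leq d).
\]
Let $V\subset B\times\C^d\times\C$ be the closure of the graph of $(\xi,\tau)$. It is irreducible of dimension $d+1$, and it contains $(m_0,0,0)$. On $V$ we have
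\begin{equation}\label{liouville}
dy_n+\xi\cdot du=\tau\,d\log K .
\end{equation}

Take the normalized blow-up of $V$ along the ideal $(\xi,\tau)$. Let $E$ be a component of the divisor defined by this ideal. Then $\dim E=d$, and $K$ vanishes on $E$. Since $\xi$ and $\tau$ vanish on $E$, the map
\begin{equation}\label{finite}
(u,y_n,[\xi:\tau])\colon E\to B\times\PP^d
\end{equation}
has finite fibres. Let $\epsilon$ be a local equation of $E$ at a general point, and put
\[
a=\min_i\operatorname{ord}_E\xi_i\geq1,\qquad b=\operatorname{ord}_E\tau\geq1 .
\]
If $b\leq a$, then $\partial_u\log K=\xi/\tau$ is bounded near this point. In particular $w$ is bounded there, which contradicts the properness of $\psi$.

Hence $b>a$. Write $\xi=\epsilon^a\hat\xi$. Restricting \eqref{liouville} to $E$, we see that $y_n$ is constant on $E$. Differentiating \eqref{liouville} gives
\[
a\epsilon^{a-1}d\epsilon\wedge(\hat\xi\cdot du)+\epsilon^a\sum_i d\hat\xi_i\wedge du_i=\tau\,d\log\tau\wedge d\log K .
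\]
The form $d\log\tau\wedge d\log K$ has at most a simple pole along $E$. So the right side is divisible by $\epsilon^{b-1}$, and hence by $\epsilon^a$. It follows that $\hat\xi\cdot du$ restricts to zero on $E$.

The image of $(u,[\hat\xi])\colon E\to\PP(T^*\C^d)$ is therefore tangent to the contact distribution, and has dimension at most $d-1$. But $y_n$ is constant on $E$ and $[\xi:\tau]=[\hat\xi:0]$ there. By \eqref{finite} this image has dimension $d$, a contradiction.
\end{proof}

\begin{cor}\label{killing}
Assume that $\psi$ is an isomorphism. Then every holomorphic vector field on $X$ has the form $v_1+iv_2$, where $v_1$ and $v_2$ are holomorphic vector fields whose real parts are Killing.
\end{cor}

\begin{proof}
By (a) and (b), $X$ contains $\C^n$ as a Zariski open subset. So $X$ is rational and $H^1(X,\OO_X)=0$. A holomorphic vector field $v$ is therefore the symbol of a first order differential operator $\tilde v$ on $L$.

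The function $\mu=\tilde v(K)/K$ is regular on $M$. Locally it equals $\sum v_j(x)w_j+c(x)$. Regard it as a function on $Z'$ by means of $\psi'$. By Proposition \ref{gradient} and the compactness of $X$, it has at most linear growth on each fibre of $Z'\to Y$. By Liouville's theorem it is affine on each fibre. So locally
\[
\mu=-\sum v_j'(y)z_j+c'(y)
\]
for a global holomorphic vector field $v'$ on $Y$. Thus $(v+v')\log K=c'(y)-c(x)$. Hence $v+v'$ preserves the form $\partial_x\partial_y\log K$.

Let $\mathfrak g$ be the space of all pairs $(v,v')$ with this last property. The involution $\sigma$ acts antilinearly on $\mathfrak g$, so $\mathfrak g$ is the complexification of the fixed subspace. A fixed pair has the form $(v_1,\bar v_1)$. Its real flow preserves $\Gamma$ and the restriction of $\partial_x\partial_y\log K$ to $\Gamma$, which is a multiple of $\omega$. So the real part of $v_1$ is Killing.
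\end{proof}

\section{Twisted differential operators and the tangent bundle}

\begin{defn}
For $s\in\mathbb Q$, let $\DD^s$ be the sheaf of algebraic differential operators on the formal power $L^s$. A local frame of $L$ identifies $\DD^s$ with $\DD_X$. When the frame is multiplied by a unit $h$, this identification changes by $v\mapsto v+s\,v(h)/h$ on vector fields. We write $F_j\DD^s$ for the operators of order at most $j$, and we regard $\DD^s$ as a left $\OO_X$-module.
\end{defn}

We shall show that $\DD^s$ has no higher cohomology for a suitable $s$. For flag manifolds such a vanishing is part of the theorem of Beilinson and Bernstein \cite{BB}. Since no group is available here, we use the integral transform with kernel $K^s$, in the manner of the Radon transform of \cite{Br}. We need the following case of a theorem of Maisonobe, which builds on work of Sabbah and of Brian\c con, Maisonobe and Merle.

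\begin{thm}[{\cite[R\'esultats 4 and 6]{Ma}}]\label{slopes}
Let $f_1,f_2$ be nonzero holomorphic functions on a connected complex manifold $\Xi$. Let $W^\sharp\subset T^*\Xi\times\C^2$ be the closure of
\[
\{(m,\ s_1\,d\log f_1(m)+s_2\,d\log f_2(m),\ s_1,s_2)\mid f_1(m)f_2(m)\neq0\}.
\]
Assume that $W^\sharp\cap\{f_1f_2=0\}\subset\{s_1s_2=0\}$. Then near each point of $\Xi$ there are nonzero polynomials $b_1,b_2$ such that
\[
b_1(s_1)b_2(s_2)f_1^{s_1}f_2^{s_2}\in\DD_\Xi[s_1,s_2]\,f_1^{s_1+1}f_2^{s_2+1}.
\]
\end{thm}

We apply this to
\[
\Xi=X\times Y\times X,\qquad f_1=K(x,y),\qquad f_2=K(x',y),
\]
written in local frames. Let $j\colon U\to\Xi$ be the inclusion of $\{f_1f_2\neq0\}$, and let $q\colon U\to X\times X$ be the projection. The variety $U$ is the complement of an ample divisor, so it is affine.

The ratio $\rho=f_1/f_2$ is a nowhere vanishing section of $q^*(L\boxtimes L^{-1})$. Let $B\subset X\times X$ be a product of two Zariski open sets on which frames of $L$ have been chosen. Over $B$, the ratio $\rho$ is an invertible function, and $\OO_U\rho^s$ is a connection of rank one with finite monodromy. We denote its local system of flat sections by $\mathcal L_s$.

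\begin{lem}\label{clean}
Assume that $\psi$ is proper. There is $s\in\mathbb Q$ such that $j_!\mathcal L_s=Rj_*\mathcal L_s$ over every such $B$.
\end{lem}

\begin{proof}
The $x$-component of $s_1\,d\log f_1+s_2\,d\log f_2$ is $s_1w(x,y)$, and its $x'$-component is $s_2w(x',y)$. Consider a sequence which converges to a point of $W^\sharp$ with $s_1s_2\neq0$. Along it, both $w(x,y)$ and $w(x',y)$ are bounded. Since $\psi$ is proper, $f_1f_2\neq0$ at the limit. So Theorem \ref{slopes} applies.

By compactness, finitely many pairs $(b_1,b_2)$ suffice for all of $\Xi$. Choose $s\in\mathbb Q$ such that none of these polynomials has a root in $\pm s+\mathbb Z$. Substitute $(s_1,s_2)=(s+k,-s+k)$ in the functional equation. We find that $\OO_\Xi[1/(f_1f_2)]\rho^s$ is locally generated by $(f_1f_2)^k\rho^s$, for each $k\in\mathbb Z$. It therefore has no nonzero quotient supported on $\{f_1f_2=0\}$. It clearly has no such submodule either. So it is the minimal extension of its restriction to $U$. This property does not depend on the frames, and it also holds for $-s$.

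By the Riemann--Hilbert correspondence, $Rj_*\mathcal L_{\pm s}[3n]=j_{!*}\mathcal L_{\pm s}[3n]$. Since $\mathcal L_{-s}$ is dual to $\mathcal L_s$, Verdier duality gives the assertion.
\end{proof}

\begin{prop}\label{vanishing}
Assume that $\psi$ is proper, and let $s$ be as in Lemma \ref{clean}. Then $H^i(X,\mathcal E\otimes\DD^s)=0$ for every $i>0$ and every vector bundle $\mathcal E$ on $X$.
\end{prop}

\begin{proof}
Consider the complex
\[
C^k=q_*\Omega^k_{U/X\times X},\qquad \nabla=d_y+s\,d_y\log\rho,\qquad\HH=C^n/\nabla C^{n-1}.
\]
It is globally defined and $\OO_{X\times X}$-linear. Over $B$, the complex $C^\bullet[n]$ computes the $\DD$-module direct image of $\OO_U\rho^s$. A change of frames tensors this $\DD$-module structure with a connection on the trivial line bundle. With these transitions, $\HH$ is globally a left $\DD^s$-module in the variable $x$.

Under the Riemann--Hilbert correspondence the direct image over $B$ becomes
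\[
\mathcal P=Rq_*\mathcal L_s[3n]=Rq_!\mathcal L_s[3n].
\]
The second equality follows from Lemma \ref{clean}, because $Y$ is proper. As $q$ is affine, Artin's theorem \cite[4.1.1, 4.1.2]{BBD} shows that $\mathcal P$ is perverse. Hence
\begin{equation}\label{resolution}
0\to C^0\to\cdots\to C^n\to\HH\to0
\end{equation}
is exact. Moreover, $\mathcal P$ is the proper direct image of $j_{!*}\mathcal L_s[3n]$, and $\mathcal L_s$ has finite monodromy. By the decomposition theorem \cite[6.2.5]{BBD}, $\mathcal P$ is semisimple. So $\HH|_B$ is a semisimple $\DD_B$-module.

Let $\Delta\subset X\times X$ be the diagonal. Take $B$ to be the square of an open set, with the same frame on both factors. Over $\Delta$ we have $\rho=1$, and the fibres of $q$ are smooth and connected of dimension $n$. Therefore $\mathcal P|_\Delta$ lies in degrees $\leq-n$, and its cohomology sheaf in degree $-n$ is the constant sheaf $\C_\Delta$.

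The cohomology in degree $-n$ of a simple perverse sheaf can have $n$-dimensional support only when the sheaf itself has $n$-dimensional support. So the sum $\mathcal P_\Delta$ of the summands of $\mathcal P$ supported in $\Delta$ is nonzero. Being perverse on $\Delta$, it lies in degrees $\geq-n$. Thus $\mathcal P_\Delta[-n]$ is a nonzero direct summand of $\C_\Delta$, and $\mathcal P_\Delta=\C_\Delta[n]$.

Let $\HH_\Delta\subset\HH$ be the subsheaf of sections supported in $\Delta$. Over each $B$ it has a unique $\DD_B$-stable complement, namely the sum of the simple submodules not supported in $\Delta$. A change of frames does not change the collection of submodules. So these complements glue, and $\HH_\Delta$ is a direct summand of the $\OO_{X\times X}$-module $\HH$.

Let $\mathcal G\subset\HH_\Delta$ be the subsheaf annihilated by the ideal of $\Delta$. By Kashiwara's equivalence \cite[\S1.6]{HTT} and the description of $\mathcal P_\Delta$, it is a line bundle on $\Delta=X$, and locally $\HH_\Delta=\bigoplus_\alpha\partial_x^\alpha\mathcal G$. In other words, the action map $\DD^s\otimes_{\OO_X}\mathcal G\to\HH_\Delta$ is an isomorphism. Functions of $x'$ commute with $\DD^s$ and act on $\mathcal G$ in the usual way. It follows that
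\[
\HH_\Delta\otimes(\mathcal E\boxtimes\mathcal G^{-1})\cong\mathcal E\otimes\DD^s
\]
as sheaves on $X$.

Since $U$ is affine, the sheaves $C^k\otimes(\mathcal E\boxtimes\mathcal G^{-1})$ have no higher cohomology. By \eqref{resolution} the same holds for $\HH\otimes(\mathcal E\boxtimes\mathcal G^{-1})$, and hence for its direct summand $\mathcal E\otimes\DD^s$.
\end{proof}

\begin{cor}\label{generation}
Under the same assumptions, there are $P_1,\dots,P_m\in H^0(X,\DD^s)$ such that $F_1\DD^s\subset\sum_i\OO_XP_i$.
\end{cor}

\begin{proof}
Let $\mathcal E$ be the kernel of the surjection $\OO_X^{N+1}\to L$ given by $Z_0,\dots,Z_N$. Proposition \ref{vanishing}, applied to $\mathcal E\otimes L^k$, gives
\[
H^0(L^{k+1}\otimes\DD^s)=\sum_jZ_j\cdot H^0(L^k\otimes\DD^s).
\]
By induction, every section of $L^k\otimes\DD^s$ is a sum of products of sections of $L^k$ with sections of $\DD^s$. For large $k$, finitely many sections generate $L^k\otimes F_1\DD^s$. The assertion follows.
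\end{proof}

To pass from differential operators to the tangent bundle, we use crystalline differential operators in positive characteristic and their centre, as in \cite[\S\S1--2]{BMR}.

\begin{prop}\label{charp}
If the conclusion of Corollary \ref{generation} holds for some $s\in\mathbb Q$, then $T_X$ is nef.
\end{prop}

\begin{proof}
Suppose not. Then there are a smooth projective curve $C$, a morphism $f\colon C\to X$, and a quotient line bundle $f^*T_X\to\mathcal N$ with $\deg\mathcal N<0$.

All these data descend to a finitely generated subring $A\subset\C$ containing $s$. Over $A$, we define $\DD^s$ by gluing the rings of crystalline differential operators by the same rule as before. These rings are generated by functions and vector fields, are locally free, and commute with base change. After enlarging $A$, we may assume that $X$ and $C$ are smooth over $A$, and that the $P_i$ and the inclusion $F_1\DD^s\subset\sum\OO_XP_i$ are defined over $A$. We now pass to a geometric closed fibre, of characteristic $p>0$. We keep the same notation and write $\DD=\DD^s$.

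The subsheaf $\OO_X\cdot H^0(X,\DD)$ contains $F_1\DD$. Since $H^0(X,\DD)$ is a ring and $F_1\DD\cdot\OO_X=F_1\DD$, this subsheaf is stable under left multiplication by $F_1\DD$. As $F_1\DD$ generates the ring $\DD$, we conclude that $\DD$ is globally generated as a left $\OO_X$-module.

In characteristic $p$, the number $s$ equals an integer $k$. The gluing maps are therefore conjugations by the units $h^k$, and they fix the centre. So the central elements $v^p-v^{[p]}$, for local vector fields $v$, define a global embedding
\[
\mathcal S=\Sym_{\OO_X}(\operatorname{Fr}^*T_X)\subset\DD,
\]
where $\operatorname{Fr}$ is the absolute Frobenius. In \'etale coordinates $\mathcal S=\OO_X[\partial_1^p,\dots,\partial_n^p]$. Moreover $\DD$ is a free left $\mathcal S$-module with basis $\partial^\alpha$, where $0\leq\alpha_i<p$.

The quotient $f^*T_X\to\mathcal N$ induces a surjection $f^*\mathcal S\to\Sym(\mathcal N^p)$. Put
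\[
\mathcal Q=\Sym(\mathcal N^p)\otimes_{f^*\mathcal S}f^*\DD .
\]
This is a quotient of $f^*\DD$, so it is globally generated over $\OO_C$. It has infinite rank. Hence $H^0(C,\mathcal Q)$ is infinite dimensional.

On the other hand, let $\mathcal Q_l$ be the image of $f^*F_l\DD$ in $\mathcal Q$. Locally,
\[
\mathcal Q_l=\bigoplus_{\substack{pi+|\alpha|\leq l\\ 0\leq\alpha_1,\dots,\alpha_n<p}}\mathcal N^{pi}\,\partial^\alpha .
\]
So the sheaves $\gr_l=\mathcal Q_l/\mathcal Q_{l-1}$ are vector bundles, and multiplication gives isomorphisms $\mathcal N^p\otimes\gr_l\cong\gr_{l+p}$ for $l\geq n(p-1)$. Since $\deg\mathcal N<0$, we get $H^0(C,\gr_l)=0$ for all large $l$. Therefore $H^0(C,\mathcal Q)=\bigcup_lH^0(C,\mathcal Q_l)$ is finite dimensional, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nefthm}]
Condition (6) says that $\psi$ is proper. Apply Corollary \ref{generation} and Proposition \ref{charp}.
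\end{proof}

\section{Proof of Theorem \ref{mainthm}}

\begin{prop}\label{homog}
If $\psi$ is an isomorphism, then $(X,\omega)$ is homogeneous.
\end{prop}

\begin{proof}
By Theorem \ref{nefthm}, $T_X$ is nef. Since $X$ contains $\C^n$ as a Zariski open subset, it is rational and simply connected. A simply connected projective manifold with nef tangent bundle is Fano, by the main theorem of \cite{DPS}. By Theorem \ref{CP}, we have $X=G/P$, where $G=\operatorname{Aut}^0(X)$ is a linear algebraic group and $P$ is parabolic.

Let $G_c\subset G$ be the identity component of the group of holomorphic isometries. It is compact. By Corollary \ref{killing}, its Lie algebra spans that of $G$ over $\C$. So $G$ is reductive, with compact real form $G_c$. The Iwasawa decomposition gives $G=G_cP$. Hence $G_c$ acts transitively on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Assume (1). We may replace $\PP^N$ by the span of $\iota(X)$. By Calabi's rigidity theorem \cite{Ca}, the identity component of the group of holomorphic isometries acts on $\PP^N$ by unitary transformations. Then $\iota$ embeds $X$ as the orbit of a highest weight line in an irreducible representation of the complexified group \cite{Ta}.

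Given $o\in X$, choose a Borel subgroup fixing $o$ and a regular dominant one-parameter subgroup $\C^*$ whose unit circle acts unitarily. It acts linearly on the affine chart $\{Z_0\neq0\}$ and contracts this chart to $\iota(o)$. It preserves the tangent space at $o$ and its orthogonal complement. So $\beta_o$ is equivariant for contracting actions on $U_o$ and on $\C^n$. Since $\beta_o$ is a local isomorphism at $o$, it is an isomorphism. This proves (2).

Clearly (2) implies (3). By Propositions \ref{iso} and \ref{homog}, (3) implies (1).

If (1)--(3) hold, then $\psi$ is an isomorphism, and (4), (5) and (6) follow from (b) and (d). Conversely, if $\omega$ is Einstein, each of (4), (5), (6) implies (1), again by Propositions \ref{iso} and \ref{homog}.
\end{proof}

\begin{exmp}\label{example}
Let $X\subset\PP^1\times\PP^2$ be the blow-up of $\PP^2$ at a point, with the metric induced by the Segre embedding. It is not homogeneous. On the chart $([1:x_1],[x_2:x_1x_2:1])$ we have
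\[
K=AB,\qquad A=1+x_1y_1,\qquad B=1+x_2y_2A .
\]
A direct computation gives
\[
z_2=\frac{x_2A}{B},\qquad z_1=\frac{x_1}{A}\,(1+y_2z_2).
\]
These equations can be solved rationally for $x_1$ and $x_2$. So $\beta_o$ is birational for every $o$ in the chart. At the origin, $\beta_o=(x_1,x_2)$ is an isomorphism $U_o\to\C^2$. For $y_2\neq0$, the curve $1+y_2z_2=0$ is contracted to a point.
\end{exmp}

\begin{rem}
By Lemma \ref{ramif}, the Bochner maps of a compact projectively induced K\"ahler--Einstein manifold are always \'etale. Theorem \ref{mainthm} therefore shows that Conjecture \ref{conj} is equivalent to the assertion that these \'etale maps have degree one.
\end{rem}

\end{document}
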